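\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathscr{T}}
\def\FWER{\mathrm{FWER}}

\begin{document}
\title{\bf\Large Algorithm-Agnostic Inference after Changepoint Detection without Nullifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Detected changepoints can be validated by comparing local statistics with one threshold, calibrated as if the data contained no change. Existing proofs that this controls the family-wise error rate (FWER) assume that the statistics are unaffected by the distributions of the individual segments, a property known as nullifiability or pivotalness. We show that the assumption is unnecessary. For piecewise iid data, any threshold that gives a test of no change at level $\alpha\le1/2$ gives $\FWER\le\alpha$. This holds in finite samples, for arbitrary local statistics, window sizes, numbers of changepoints and detection algorithms. The condition on the threshold is necessary, and the constant $1/2$ is sharp. The proof rests on a sharp inequality for finitely dependent binary sequences. We also determine the cost of nuisance parameters that vary within segments, treat finitely dependent data, and give an exact distribution-free threshold for arbitrary statistics.
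\end{abstract}

\section{Introduction}\label{sec:intro}

A changepoint algorithm returns a list of locations, and one would like to know which of them can be trusted. The locations were chosen by looking at the data, so ordinary two-sample tests at those locations are invalid.

One remedy is to condition on the detection event \citep{hyun2021,jewell2022}, which requires a separate analysis of each algorithm. Another is to control all local tests at once, as in multiscale inference \citep{frick2014,fang2020,fryzlewicz2024}. \citet{jia2024} developed the second idea into a general post-detection method, TUNE. It computes a statistic in a window around each detected location and compares it with a universal threshold, namely a quantile of the maximum over all windows in the absence of change. Their main result, Theorem~1, gives $\FWER\le\alpha+o(1)$ for every detection algorithm under an assumption they call \emph{nullifiability}: the maximum over the change-free windows must exceed the threshold with asymptotically the same probability whether or not the changes are present. This is a form of the subset pivotality of \citet{westfall1993}. It has to be checked for each statistic, and \citet{jia2024} leave it open for the energy distance.

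Later work has obtained finite-sample guarantees by restricting the statistic or changing the procedure. The closest result is ART \citep{cui2025}, which controls the FWER in finite samples with a universal threshold. It uses ranks of scalar scores, for which pivotalness holds exactly. \citet{peng2026} use ranks and subset pivotality to attribute a change to coordinates. \citet{jang2024} apply a weighted Bonferroni correction on a sparse family of intervals. \citet{wei2026} allow general statistics, but split the sample and control the false discovery rate. \citet{hore2026} bound the number of changepoints by permuting within the segments of every candidate segmentation.

These results leave a basic question open. A threshold calibrated under no change gives \emph{weak} control of the FWER, whereas post-detection inference needs \emph{strong} control. In general multiple testing the first does not imply the second. Does it do so for changepoints when nothing is assumed about the statistic? The difficulty is that one distribution may cause many false alarms on short stretches of data and another on long stretches, and a sequence with changepoints can combine the two.

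\subsection{Our Contributions}

We answer this question affirmatively.

\begin{itemize}
\item For piecewise iid data and $\alpha\le1/2$, Theorem~\ref{thm:main} removes both nullifiability and the $o(1)$ term from the theorem of \citet{jia2024}, and it needs neither ranks nor pivotalness. Over any model class, the worst-case FWER equals the size of the test of no change, provided that size is at most $1/2$. This identifies the smallest valid universal threshold. The conclusion fails for every $\alpha>1/2$ (Proposition~\ref{prop:sharp}).

\item The main tool, Theorem~\ref{thm:binary}, gives the exact minimum of $\Pr(X_1=1,X_2=0)$ over stationary binary sequences with a given marginal and a given range of dependence. \citet{gandolfi1989} solved the one-dependent case. We know of no earlier solution for longer ranges.

\item If only a parameter is constant within segments, nullifiability can still be dropped, at every level $\alpha$. For windows of length at most $w$ the cost is $O(w/n)$, and the leading term of our bound is attained (Theorem~\ref{thm:hetero}). Finitely dependent data are covered with no loss in level (Theorem~\ref{thm:dep}).

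\item Permuting the whole sample, as suggested by \citet{jia2024} for the energy distance, can give $\FWER\to1$ (Proposition~\ref{prop:pooled}). A segmentwise permutation threshold is valid for every statistic, and for rank statistics it reduces to the exact-quantile form of the ART threshold (Theorem~\ref{thm:perm}).
\end{itemize}

\subsection{Notations}

We write $[n]=\{1,\ldots,n\}$. Intervals such as $I=(a,b]$ consist of integers, $|I|$ is the number of elements of $I$, and $Z_I=(Z_{a+1},\ldots,Z_b)$. A maximum over the empty set is $-\infty$. A sequence $(Y_i)$ is \emph{$\ell$-dependent} if $(Y_j)_{j\le i}$ and $(Y_j)_{j>i+\ell}$ are independent for every $i$. Stationarity is meant in the strict sense.

\subsection{Structure}

Section~\ref{sec:framework} contains the main theorem, the inequality behind it and its sharpness. Section~\ref{sec:ext} treats non-pivotal statistics, wider models and data-driven thresholds. Section~\ref{sec:conclusion} lists what remains open. Proofs not given in the text are in the supplementary material.

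\section{General Framework}\label{sec:framework}

\subsection{Post-Detection Inference with a Universal Threshold}

Let $Z_1,\ldots,Z_n$ be independent observations in a measurable space $\mathcal Z$. The changepoints $\tau^*_1<\cdots<\tau^*_{K^*}$, together with $\tau^*_0=0$ and $\tau^*_{K^*+1}=n$, define segments $J_k=(\tau^*_{k-1},\tau^*_k]$ of lengths $n_k$. Unless stated otherwise, we assume that
\begin{align}\label{model}
Z_i\sim P^*_k,\qquad i\in J_k,\quad k\in[K^*+1].
\end{align}
The number $K^*\ge0$, the lengths $n_k$ and the distributions $P^*_k$ are unrestricted.

For each length $w\in[n]$, let $\T_w:\mathcal Z^w\to[-\infty,\infty)$ be a measurable map, with $\T_w\equiv-\infty$ if that length is not used. The \emph{local statistic} of an interval $I$ and the \emph{scan} over an interval $J$ are
\[
T_I=\T_{|I|}(Z_I),\qquad M_J=\max_{I\subset J}T_I,
\]
where the maximum is over nonempty subintervals. A detection algorithm is any rule, possibly randomized, that uses the data to select a collection $\widehat{\mathcal D}$ of intervals. Given a threshold $t\in[-\infty,\infty)$, each $I\in\widehat{\mathcal D}$ with $T_I>t$ is declared to contain a change. Thus
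\begin{align}\label{FWER}
\FWER=\Pr\big(\text{some $I\in\widehat{\mathcal D}$ has $T_I>t$ and lies within one segment}\big)
\le\Pr\big(\max_kM_{J_k}>t\big).
\end{align}
Equality holds for the \emph{exhaustive} algorithm, which selects every interval.

\begin{example}[Moving windows and multiscale scans]
TUNE uses the single length $w=2h$ and selects the intervals $(\widehat\tau-h,\widehat\tau+h]$ around the detected locations $\widehat\tau$. Then \eqref{FWER} is the error rate studied by \citet{jia2024}. Using several lengths gives multiscale scans, with any scale-dependent penalty absorbed into $\T_w$. It also covers tests on the stretch between neighboring detected changepoints, with $\T_w$ a maximum over split points.
\end{example}

\subsection{FWER Control without Nullifiability}

Consider the test of no change that rejects when $M_{(0,n]}>t$. Its size at a distribution $P$, and the corresponding critical value, are
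\[
\alpha_t(P)=P^{\otimes n}\big(M_{(0,n]}>t\big),\qquad t_\alpha(P)=\inf\{t:\alpha_t(P)\le\alpha\}.
\]

\begin{assumption}[Calibration]\label{asmp:cal}
$\alpha_t(P^*_k)\le\alpha$ for every $k\in[K^*+1]$.
\end{assumption}

This is the threshold condition of \citet{jia2024}, read in the usual way for a composite null hypothesis: it must hold whichever of the segment distributions is taken as the common one. Any level-$\alpha$ test of no change for the model at hand satisfies it. It involves only iid samples of size $n$.

\begin{theorem}\label{thm:main}
Let $\alpha\le1/2$. Under Model~\eqref{model} and Assumption~\ref{asmp:cal}, every detection algorithm satisfies
\[
\FWER\le1-\prod_{k=1}^{K^*+1}\{1-\alpha_t(P^*_k)\}^{n_k/n}\le\alpha.
\]
\end{theorem}

The theorem says that a segment occupying a fraction $n_k/n$ of the data uses at most that fraction of the error budget, on the logarithmic scale. This follows from an inequality for binary sequences.

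\begin{theorem}\label{thm:binary}
Let $r\ge1$, and let $(X_i)_{i\ge1}$ be a stationary $(r-1)$-dependent sequence with values in $\{0,1\}$. Put $q=\Pr(X_1=1)$ and $p=\max(q,1-q)$. Then
\[
\Pr(X_1=1,X_2=0)\ge p\,(1-p^{1/r}),
\]
and equality is attained for every $q$ and $r$. In particular, if $q\ge1/2$, then
\begin{align}\label{twocorr}
\Pr(X_1=X_2=1)\le q^{1+1/r}.
\end{align}
\end{theorem}

The proof compares two estimates of the probability that the sequence makes no step from $1$ to $0$ over a long stretch. If such steps are rare, the Lov\'asz local lemma bounds this probability from below. A sequence with no such step is monotone, so independence at lag $r$ bounds it from above. Applying \eqref{twocorr} to the indicator that a sliding block contains no exceedance gives the next result.

\begin{proposition}\label{prop:mono}
Let $(Z_i)_{i\ge1}$ be stationary and $\ell$-dependent, and let $q(m)=\Pr(M_{(0,m]}\le t)$. If $q(n)\ge1/2$, then
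\[
q(m)\ge q(n)^{(m+\ell)/(n+\ell)}\qquad\text{for all }m\in[n].
\]
\end{proposition}

Theorem~\ref{thm:main} now follows. Write $q_k(m)=(P^*_k)^{\otimes m}(M_{(0,m]}\le t)$, so that $q_k(n)=1-\alpha_t(P^*_k)\ge1-\alpha\ge1/2$. Then
\[
\FWER\stackrel{(i)}{\le}\Pr\big(\max_kM_{J_k}>t\big)
\stackrel{(ii)}{=}1-\prod_kq_k(n_k)
\stackrel{(iii)}{\le}1-\prod_kq_k(n)^{n_k/n}
\stackrel{(iv)}{\le}\alpha.
\]
Step (i) is \eqref{FWER}, and it is also the first step of \citet{jia2024}. Step (ii) uses the independence of the segments. Step (iii) is Proposition~\ref{prop:mono} with $\ell=0$, and it takes the place of nullifiability. Step (iv) uses $\sum_kn_k=n$.

\begin{remark}[On de Bruijn graphs]
For $r=2$, the value in Theorem~\ref{thm:binary} is that of \citet{gandolfi1989}, who extended a matrix inequality of \citet{katz1971}. For general $r$, let $X_i$ indicate that $r$ consecutive fair bits form a word in a given half of $\{0,1\}^r$. The theorem then shows that every bisection of the binary de Bruijn graph cuts at least $2^{r+1}(1-2^{-1/r})\sim(2\log2)\,2^r/r$ arcs. This is the leading term achieved, for an infinite set of $r$, by the bisections of \citet{feldmann1997}.
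\end{remark}

\subsection{Optimality}

For a class $\mathcal P$ of distributions, let $\overline{\FWER}_t(\mathcal P)$ be the supremum of the FWER over all detection algorithms and all instances of Model~\eqref{model} with every $P^*_k\in\mathcal P$. With $K^*=0$ and the exhaustive algorithm, the FWER equals $\alpha_t(P^*_1)$. Combining this with Theorem~\ref{thm:main} shows that the absence of change is the least favorable configuration.

\begin{corollary}\label{cor:opt}
If $\sup_{P\in\mathcal P}\alpha_t(P)\le1/2$, then $\overline{\FWER}_t(\mathcal P)=\sup_{P\in\mathcal P}\alpha_t(P)$. For $\alpha\le1/2$, we have $\overline{\FWER}_t(\mathcal P)\le\alpha$ if and only if $t\ge\sup_{P\in\mathcal P}t_\alpha(P)$.
\end{corollary}

The restriction on $\alpha$ is not an artifact of the proof.

\begin{proposition}\label{prop:sharp}
(i) For every $\alpha\in(1/2,1)$ and all sufficiently large $n$, there are local statistics and an instance of Model~\eqref{model} with $K^*=1$ such that Assumption~\ref{asmp:cal} holds, but the exhaustive algorithm has $\FWER>\alpha$. (ii) For all $\alpha$ sufficiently close to $1$, this also occurs with a single window length, namely for $n=5$ and $w=2$.
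\end{proposition}

\section{Examples and Extensions}\label{sec:ext}

\subsection{Non-Pivotal Statistics}

\begin{example}[Counts, distances and classifiers]
For Poisson counts with mean in a set $\Theta$, the null distribution of a local likelihood ratio depends on the mean. Corollary~\ref{cor:opt} shows that $\sup_{\theta\in\Theta}t_\alpha(\mathrm{Poisson}(\theta))$ is the smallest valid universal threshold, at any window size. No single $\theta$ needs to be least favorable for all segment lengths. The same recipe applies, over any model class, to rank statistics with ties, to energy and kernel distances, and to a classifier trained on separate data.
\end{example}

\begin{remark}[On approximate calibration]\label{rem:approx}
If $\alpha<1/2$ and $\max_k\alpha_t(P^*_k)\le\alpha+o(1)$, then Theorem~\ref{thm:main} gives $\FWER\le\alpha+o(1)$, however fast $K^*$ grows. A limit theorem for the scan under iid sampling, uniform over the segment distributions, is therefore enough. The proof also allows a separate threshold $t_\alpha(P^*_k)$ in each segment. Hence, for $\alpha\le1/2$, arbitrary data-dependent thresholds $\widehat t_I$ satisfy
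\[
\FWER\le\alpha+\Pr\big\{\widehat t_I<t_\alpha(P^*_k)\text{ for some $k$ and some }I\subset J_k\big\}.
\]
\end{remark}

\subsection{Wider Changepoint Models}

\subsubsection{Nuisance Parameters That Vary within Segments}

The general model of \citet{jia2024} allows independent $Z_i\sim P_i$ for which only a parameter $\theta(P_i)$ is constant on each segment $J_k$. The hypothesis of no change then includes samples that are not identically distributed, and calibration takes the following form.

\begin{assumption}[Calibration under heterogeneity]\label{asmp:het}
For every $k$ and all $Q_1,\ldots,Q_n\in\{P_i:i\in J_k\}$, we have $(Q_1\otimes\cdots\otimes Q_n)(M_{(0,n]}>t)\le\alpha$.
\end{assumption}

This holds whenever the scan is a level-$\alpha$ test of $\theta(P_1)=\cdots=\theta(P_n)$. It reduces to Assumption~\ref{asmp:cal} under Model~\eqref{model}.

\begin{theorem}\label{thm:hetero}
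Let $\alpha\in(0,1)$, let the observations be independent, and suppose that Assumption~\ref{asmp:het} holds.
\begin{itemize}
\item[(i)] We have $\FWER\le1-(1-\alpha)^\kappa$, where $\kappa=\sum_k\lfloor n/n_k\rfloor^{-1}<7/4$. For any segment lengths, equality holds in some model.
\item[(ii)] Suppose that only windows of length at most $w\le n/2$ are used. Put
\[
\beta=1-(1-\alpha)^{1/\lfloor n/(2w)\rfloor},\qquad\gamma=\frac{w-1}{n}\Big(1+\frac{\beta}{1-\alpha}\Big).
\]
If $\gamma<1$, then $\FWER\le1-(1-\alpha)^{1/(1-\gamma)}$.
\item[(iii)] If $n=(j+1)w-1$ for an integer $j\ge2$, then some model with the single window length $w$ satisfies Assumption~\ref{asmp:het} and has
\[
\FWER=1-(1-\alpha)^{1+(1-1/j)(w-1)/n}.
\]
\end{itemize}
\end{theorem}

For fixed $\alpha$ and $w/n\to0$, the exponents in (ii) and (iii) are both $1+(w-1)/n+O(w^2/n^2)$. The conclusion $\FWER\le\alpha+o(1)$ of \citet{jia2024} therefore holds in their general model without nullifiability whenever $h=o(n)$. Part (iii) shows that it can fail when $h\asymp n$. It also shows that Theorem~\ref{thm:main} cannot follow from the independence of disjoint blocks alone.

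\subsubsection{Finitely Dependent Data}

Under finite dependence the exact level is retained if each validated interval is slightly extended.

\begin{theorem}\label{thm:dep}
Let $(Z_i)_{i\in[n]}$ be $\ell$-dependent. Suppose that each $Z_{J_k}$ is distributed as the first $n_k$ terms of a stationary $\ell$-dependent sequence under which $\Pr(M_{(0,n]}>t)\le\alpha\le1/2$. Then, with probability at least $1-\alpha$, every interval $(a,b]$ with $T_{(a,b]}>t$ satisfies $a-\ell<\tau^*_k<b$ for some $k\in[K^*]$.
\end{theorem}

\subsection{Permutation Thresholds}

For the energy distance of \citet{matteson2014}, the statistic on the window $(\tau-h,\tau+h]$ with halves $A=(\tau-h,\tau]$ and $B=(\tau,\tau+h]$ is
\begin{align}\label{energy}
\frac{2}{h^2}\sum_{i\in A,\,j\in B}\|Z_i-Z_j\|
-\frac{1}{h(h-1)}\Big(\sum_{i,j\in A}\|Z_i-Z_j\|+\sum_{i,j\in B}\|Z_i-Z_j\|\Big).
\end{align}
\citet{jia2024} suggest using the upper $\alpha$-quantile of the scan under a random permutation of the whole sample, and identify nullifiability as the obstacle to a proof. By Theorem~\ref{thm:main}, nullifiability is not needed. The actual obstacle is that this threshold is calibrated at a mixture of the segment distributions rather than at each of them.

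\begin{proposition}\label{prop:pooled}
Let $h=\lfloor\sqrt n\rfloor$, $K^*=1$ and $\tau^*_1=\lfloor n/100\rfloor$. Let $P^*_1$ be Bernoulli$(1/2)$ and let $P^*_2$ be the point mass at $0$. For every fixed $\alpha\in(0,1)$, the statistic \eqref{energy} with the whole-sample permutation threshold and the exhaustive algorithm has $\FWER\to1$.
\end{proposition}

A valid threshold is obtained by permuting within segments and guarding against every segmentation. This device is an instance of the partitioning principle \citep{finner2002}, and \citet{hore2026} use it for the number of changepoints. For a scan, the permutation distribution factorizes over the segments, so the worst segmentation can be found by dynamic programming.

In the rest of this section, the map that produces $T_I$ from $Z_I$ may also depend on $I$ and on the empirical distribution of the whole sample. Let $\widehat q_J(t)$ be the fraction of the $|J|!$ reorderings of $Z_J$ for which $M_J\le t$. Define
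\begin{align}\label{permthresh}
\widehat t_\alpha=\inf\Big\{t:\min_{\mathcal J}\prod_{J\in\mathcal J}\widehat q_J(t)\ge1-\alpha\Big\},
\end{align}
where $\mathcal J$ ranges over the partitions of $(0,n]$ into intervals. The minimum equals $V(n)$, where $V(0)=1$ and $V(b)=\min_{0\le a<b}V(a)\,\widehat q_{(a,b]}(t)$.

\begin{theorem}\label{thm:perm}
Assume Model~\eqref{model}, and let $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] The threshold $\widehat t_\alpha$ gives $\FWER\le\alpha$ for all local statistics and detection algorithms.
\item[(ii)] Suppose that each $T_I$ depends only on the relative ranks within $I$ of distinct real scores $S_i$, where $S_i$ is a fixed function of $Z_i$ and the empirical distribution. Then $\widehat t_\alpha$ is the upper $\alpha$-quantile of $M_{(0,n]}$ under iid uniform scores.
\item[(iii)] Suppose that $N$ intervals are used and $T_I=-p_I$, where $p_I$ is a permutation $p$-value computed within $I$. Then every $I$ with $p_I<\alpha/N$ has $T_I>\widehat t_\alpha$.
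\end{itemize}
\end{theorem}

By (ii), nothing is lost for the rank statistics of TUNE and ART. By (iii), any statistic can be used with at least the power of a Bonferroni correction.

\section{Concluding Remarks}\label{sec:conclusion}

For local statistics applied uniformly along a piecewise iid sequence, weak and strong control of the FWER are equivalent at every level $\alpha\le1/2$. Validating detected changepoints therefore requires only a valid scan test of no change.

Two questions remain. For a single window length, the largest level up to which this equivalence always holds lies in $[1/2,1)$, and we have not determined it. Also, the threshold \eqref{permthresh} needs a permutation distribution for each of $O(n^2)$ intervals, and we have not shown that it approaches the ideal value $\max_kt_\alpha(P^*_k)$ for non-pivotal statistics.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
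\def\thesection{S.\arabic{section}}
\def\theequation{S.\arabic{equation}}
\def\theHsection{S.\arabic{section}}
\def\theHequation{S.\arabic{equation}}

\begin{center}
\bf\Large Supplementary Material
\end{center}

\section{Theoretical Proofs}

We call an interval $I$ \emph{flagged} if $T_I>t$. Any rule that decides from $Z_I$ whether $I$ is flagged can be realized by a $\{0,1\}$-valued statistic with $t=1/2$, and we specify counterexamples in this way. All counterexamples use the exhaustive algorithm.

\subsection{Proof of Theorem \ref{thm:binary}}

The inequality is trivial if $p=1$, so let $p<1$. Put $D_i=\{X_i=1,X_{i+1}=0\}$, $\delta=\Pr(D_1)$ and $s=p^{1/r}$. Suppose, for a contradiction, that $\delta<s^r(1-s)$. By continuity, there is $y\in(s,1)$ with
\begin{align}\label{eq:y}
\delta\le y^r(1-y).
\end{align}
Let $u_L$ be the probability that none of $D_1,\ldots,D_L$ occurs, with $u_L=1$ for $L\le0$.

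\textit{Lower bound on $u_L$.} This step is the one-sided form of the local lemma induction of \citet{erdos1975}; see also \citet{shearer1985} and \citet{liggett1997}. We claim that $u_L\ge y\,u_{L-1}$ for all $L$. This is clear for $L\le0$. Let $L\ge1$, and assume the claim for all smaller indices, so that $u_{L-r-1}\le y^{-r}u_{L-1}$.

The events $D_i$ with $i\le L-r-1$ depend only on $(X_j)_{j\le L-r}$. They are therefore jointly independent of $D_L$, which depends on $X_L$ and $X_{L+1}$. Hence
\[
u_{L-1}-u_L=\Pr\Big(D_L\cap\bigcap_{1\le i<L}D_i^c\Big)
\le\delta\,u_{L-r-1}\le\delta y^{-r}u_{L-1}\le(1-y)u_{L-1},
\]
where the last step uses \eqref{eq:y}. This proves the claim, and so $u_L\ge y^L$ for $L\ge0$.

\textit{Upper bound on $u_L$.} Let $N\ge1$. If none of $D_1,\ldots,D_{Nr}$ occurs, then
\[
X_1\le X_{r+1}\le X_{2r+1}\le\cdots\le X_{Nr+1}.
\]
These $N+1$ variables are independent. There are $N+2$ nondecreasing binary strings of length $N+1$, and each has probability at most $p^{N+1}$. Thus $u_{Nr}\le(N+2)p^{N+1}$.

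The two bounds give $y^{Nr}\le(N+2)p^{N+1}$. Taking $N$th roots and letting $N\to\infty$ yields $y^r\le p=s^r$, which contradicts $y>s$. Therefore $\delta\ge s^r(1-s)=p(1-p^{1/r})$. For $q\ge1/2$, inequality \eqref{twocorr} follows from $\Pr(X_1=X_2=1)=q-\delta$.

\textit{Equality.} Let $\xi_i$ be iid Bernoulli$(p^{1/r})$, and put $X_i=\xi_i\xi_{i+1}\cdots\xi_{i+r-1}$. This sequence is stationary and $(r-1)$-dependent, with $\Pr(X_1=1)=p$. Both $\Pr(X_1=1,X_2=0)$ and $\Pr(X_1=0,X_2=1)$ equal $p(1-p^{1/r})$. Use $(X_i)$ if $q\ge1/2$, and $(1-X_i)$ otherwise. \qed

\subsection{Proof of Proposition \ref{prop:mono}}

Fix $1\le m<n$, and let $X_i$ be the indicator of $\{M_{(i-1,\,i-1+m]}\le t\}$. It is a fixed function of $Z_i,\ldots,Z_{i+m-1}$, so $(X_i)$ is stationary and $(m+\ell-1)$-dependent. Moreover, $\Pr(X_1=1)=q(m)\ge q(n)\ge1/2$.

The event $\{M_{(0,m+1]}\le t\}$ implies $X_1=X_2=1$. By \eqref{twocorr} with $r=m+\ell$,
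\[
q(m+1)\le q(m)^{(m+\ell+1)/(m+\ell)}.
\]
Thus $q(m)^{1/(m+\ell)}$ is nonincreasing on $[n]$, which gives the result. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

In both parts $\mathcal Z=\{0,1,2\}$, and every window of length $2$ that contains a $2$ is flagged. The distribution $P^*_1$ is supported on $\{0,1\}$. The distribution $P^*_2$ is supported on $\{1,2\}$ and gives mass $1-(1-\alpha)^{1/n}$ to $2$. All other flagged windows will consist of zeros. Hence $\alpha_t(P^*_2)=\alpha$, and a second segment of length $n_2\ge2$ contains no flagged window with probability $(1-\alpha)^{n_2/n}$. Consequently, $\FWER>\alpha$ if and only if
\begin{align}\label{eq:fail}
q_1(n_1)<(1-\alpha)^{n_1/n}.
\end{align}

\textbf{Part (i).} Let $n_1=m\ge3$ and $n_2=2$. Also flag every window of $m$ zeros, and put $s=P^*_1(\{0\})$. Splitting according to the start of the first such window gives
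\[
\alpha_t(P^*_1)=s^m\{1+2(1-s)\}.
\]
Choose $s\in(0,1)$ so that this equals $\alpha$. As $m\to\infty$, the bound $s^m\ge\alpha/3$ forces $s\to1$. Hence $s^m\to\alpha$ and $m(1-s)\to\log(1/\alpha)$. It follows that
\begin{align*}
q_1(m)=1-s^m&=1-\alpha+\frac{2}{m}\,\alpha\log\frac1\alpha+o(1/m),\\
(1-\alpha)^{m/(m+2)}&=1-\alpha+\frac{2}{m}\,(1-\alpha)\log\frac1{1-\alpha}+o(1/m).
\end{align*}
The function $x\mapsto x\log x-(1-x)\log(1-x)$ vanishes at $1/2$ and at $1$. Its second derivative $1/x-1/(1-x)$ is negative between these points, so the function is positive there. This gives \eqref{eq:fail} for large $m$.

\textbf{Part (ii).} Let $n_1=2$ and $n_2=3$. Also flag the window $(0,0)$, and put $s=P^*_1(\{1\})\in(0,1/32)$. Then $q_1(2)\le2s$. We also have $q_1(5)\ge s^2$, since ones in positions $2$ and $4$ leave no window flagged. Set $\alpha=1-q_1(5)$. Then
\[
q_1(2)\le2s<s^{4/5}\le(1-\alpha)^{2/5},
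\]
which is \eqref{eq:fail}. Finally, $q_1(5)$ is positive, continuous in $s$, and tends to $0$ as $s\to0$. Thus every $\alpha$ sufficiently close to $1$ arises. \qed

\subsection{Proof of Theorem \ref{thm:hetero}}

Put $F=-\log(1-\alpha)$. Fix $k$, write $m=n_k$, and relabel the observations of $J_k$ as $1,\ldots,m$, with distributions $R_1,\ldots,R_m$. For $0\le a\le b\le m$, let $G(a,b)$ be the event that no subinterval of $(a,b]$ is flagged. Define
\[
f(a,b)=-\log\Pr\{G(a,b)\},\qquad H_b=f(0,b).
\]
The sequence $H_b$ is nondecreasing, with $H_0=0$. By \eqref{FWER} and independence, $-\log(1-\FWER)$ is at most the sum of $H_m$ over the segments.

We use one consequence of Assumption~\ref{asmp:het} repeatedly. If $(a_1,b_1],\ldots,(a_L,b_L]$ are subintervals of $(0,m]$, with repetitions allowed, then
\begin{align}\label{eq:pack}
\sum_{l=1}^L(b_l-a_l)\le n\quad\Longrightarrow\quad\sum_{l=1}^Lf(a_l,b_l)\le F.
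\end{align}
To see this, concatenate independent copies of these blocks and pad the sequence to length $n$ with draws from $R_1$. With probability at least $e^{-F}$, nothing is flagged. In that case nothing is flagged inside any of the blocks, and the blocks are independent.

\textbf{Part (i).} By \eqref{eq:pack}, $H_m\le F/\lfloor n/m\rfloor$. Summing over the segments proves the bound. For $x\ge2$ we have $\lfloor x\rfloor>2x/3$, so a segment with $n_k\le n/2$ contributes less than $3n_k/(2n)$ to $\kappa$. At most one segment is longer than $n/2$. If there is one, it contributes $1$, and the others contribute less than $3/4$ in total. If there is none, $\kappa<3/2$.

For equality, let the $l$th observation of segment $k$ be $(k,l,U)$, where $U$ is an independent uniform variable on $[0,1]$. Call $(k,l)$ its label, and let the parameter be $k$. Flag a window if, for some $k$, its labels are exactly $(k,1),\ldots,(k,n_k)$ in this order and its first uniform variable is at most $1-(1-\alpha)^{1/\lfloor n/n_k\rfloor}$. Occurrences of this label pattern cannot overlap, so any sequence of length $n$ contains at most $\lfloor n/n_k\rfloor$ of them. Hence Assumption~\ref{asmp:het} holds. Each segment contains exactly one occurrence, so $\FWER=1-(1-\alpha)^\kappa$.

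\textbf{Part (ii).} Put $c=\beta/(1-\alpha)$. It suffices to prove that $H_m\le mF/\{n(1-\gamma)\}$.

\textit{Step 1: bounding a suffix.} Fix $0\le a<m$ and let $a'=\min(a+w-1,m)$. We show that
\begin{align}\label{eq:suffix}
f(a,m)\ge H_m-H_{a'}-c\,(H_{a'}-H_a).
\end{align}
Write $g=\Pr\{G(a,m)\}$. A window of length at most $w$ that lies in $(a,m]$ but not in $(a',m]$ is contained in the block $(a,\min(a+2w-2,m)]$. Applying \eqref{eq:pack} to $\lfloor n/(2w)\rfloor$ copies of this block shows that it contains a flagged window with probability at most $\beta$. Therefore $\Pr\{G(a',m)\}\le g+\beta$.

Every window of length at most $w$ in $(0,m]$ lies in $(0,a']$ or in $(a,m]$. Thus
\[
G(0,a)\cap G(a,m)\subset G(0,m)\cup\big[\{G(0,a)\setminus G(0,a')\}\cap G(a',m)\big].
\]
The two events on the left are independent, as are the two events intersected in the square brackets. Taking probabilities gives
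\[
e^{-H_a}g\le e^{-H_m}+(e^{-H_a}-e^{-H_{a'}})(g+\beta).
\]
Now use $e^{-H_a}-e^{-H_{a'}}\le H_{a'}-H_a$ and $e^{H_m}\le1/(1-\alpha)$. After rearranging,
\[
e^{-H_{a'}}g\le e^{-H_m}+\beta(H_{a'}-H_a)\le e^{-H_m}\{1+c\,(H_{a'}-H_a)\}.
\]
Taking logarithms proves \eqref{eq:suffix}.

\textit{Step 2: averaging over the starting point.} Extend $H$ by $H_{jm+b}=jH_m+H_b$ for $j\ge0$ and $0\le b<m$. The extension is nondecreasing, and its increments have period $m$. Hence, for every integer $v\ge0$,
\begin{align}\label{eq:avg}
\frac1m\sum_{a=0}^{m-1}(H_{a+v}-H_a)=\frac{v}{m}H_m.
\end{align}
For $0\le a<m$, write $a+n=jm+b$ with $j\ge1$ and $0\le b<m$. Apply \eqref{eq:pack} to the block $(a,m]$, to $j-1$ copies of $(0,m]$, and to $(0,b]$. Their total length is $n$. Together with \eqref{eq:suffix} and $H_{a'}\le H_{a+w-1}$, this gives
\[
F\ge f(a,m)+H_{a+n}-H_m\ge(H_{a+n}-H_a)-(1+c)(H_{a+w-1}-H_a).
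\]
Averaging over $a$ and using \eqref{eq:avg},
\[
F\ge\{n-(1+c)(w-1)\}H_m/m=n(1-\gamma)H_m/m,
\]
as required.

\textbf{Part (iii).} Use labelled observations as in Part (i). The first segment consists of $j-1$ repetitions of the labels $(1,1),\ldots,(1,w)$. The second consists of $2w-1$ observations with label $(2,1)$. Flag a window of length $w$ in either of two cases:
\begin{itemize}
\item its labels are $(1,1),\ldots,(1,w)$ in this order, and its first uniform variable is at most $1-(1-\alpha)^{1/j}$;
\item all its labels are $(2,1)$, and one of its uniform variables is at most $1-(1-\alpha)^{1/n}$.
\end{itemize}
A sequence of length $n$ contains at most $\lfloor n/w\rfloor=j$ occurrences of the first pattern. The size under the distribution of the second segment is exactly $\alpha$. Hence Assumption~\ref{asmp:het} holds. Finally, $1-\FWER=(1-\alpha)^{(j-1)/j+(2w-1)/n}$, and $n=(j+1)w-1$ gives
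\[
\frac{j-1}{j}+\frac{2w-1}{n}=1+\Big(1-\frac1j\Big)\frac{w-1}{n}.
\]
\qed

\subsection{Proof of Theorem \ref{thm:dep}}

Let $J'_1=J_1$. For $k\ge2$, let $J'_k=(\tau^*_{k-1}+\ell,\tau^*_k]$, which may be empty. If no changepoint lies strictly between $a-\ell$ and $b$, then $(a,b]\subset J'_k$, where $J_k$ is the segment containing $b$. It therefore suffices to show that $\Pr(\max_kM_{J'_k}\le t)\ge1-\alpha$.

The vectors $Z_{J'_k}$ are mutually independent, because they are separated by gaps of at least $\ell$ indices. For each nonempty $J'_k$, stationarity and Proposition~\ref{prop:mono} give
\[
\Pr(M_{J'_k}\le t)\ge(1-\alpha)^{(|J'_k|+\ell)/(n+\ell)}.
\]
Here $|J'_1|+\ell=n_1+\ell$, and $|J'_k|+\ell=n_k$ for every nonempty $J'_k$ with $k\ge2$. The exponents therefore sum to at most $1$. \qed

\subsection{Proof of Proposition \ref{prop:pooled}}

For binary data, let $u$ and $v$ be the means of the two halves of a window. The statistic \eqref{energy} equals $2(u-v)^2-2\{u(1-u)+v(1-v)\}/(h-1)$. Hence
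\begin{align}\label{eq:sandwich}
2(u-v)^2-\frac1{h-1}\le T_I\le2(u-v)^2.
\end{align}

\textit{Bounding the threshold.} Condition on the data, and let $\rho\le1/100$ be the overall fraction of ones. After a random permutation, any $h$ consecutive entries form a sample without replacement. By Theorem~4 of \citet{hoeffding1963}, the moment generating function of their sum is at most that under sampling with replacement. Bernstein's inequality therefore applies to their mean $u$:
\[
\Pr(|u-\rho|\ge x\mid Z_{(0,n]})\le2\exp\Big(-\frac{hx^2}{2\rho+2x/3}\Big).
\]
For $x=(0.03\,h^{-1}\log n)^{1/2}$, the right side is at most $2n^{-3/2+o(1)}$, uniformly in the data. Take a union bound over the at most $n$ blocks and use \eqref{eq:sandwich}. The permuted scan then exceeds $8x^2$ with conditional probability $o(1)$, again uniformly. For large $n$, the threshold is thus almost surely at most $8x^2=0.24\,h^{-1}\log n$.

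\textit{Bounding the scan.} The first segment contains $\lfloor\tau^*_1/(2h)\rfloor\asymp n^{1/2}$ disjoint windows. In each of them, $h(u-v)+h$ has the Binomial$(2h,1/2)$ distribution. Let $j=\lceil(h\log n/5)^{1/2}\rceil$. Since $j=o(h^{2/3})$, the de Moivre--Laplace theorem gives
\[
\Pr\{h(u-v)=j\}\sim(\pi h)^{-1/2}e^{-j^2/h}\asymp n^{-9/20}.
\]
The windows are independent and $n^{1/2-9/20}\to\infty$, so this event occurs in at least one of them with probability tending to one. By \eqref{eq:sandwich}, that window has $T_I\ge0.4\,h^{-1}\log n-1/(h-1)$, which exceeds the threshold for large $n$. \qed

\subsection{Proof of Theorem \ref{thm:perm}}

\textbf{Part (i).} Let $\Gamma$ be the group of permutations of $[n]$ that map each true segment to itself. For $g\in\Gamma$, the permuted sample $Z^g$ has the same law and the same empirical distribution as $Z=Z_{(0,n]}$. Put $M^*(Z)=\max_kM_{J_k}$. The fraction of $g\in\Gamma$ with $M^*(Z^g)\le t$ is $\prod_k\widehat q_{J_k}(t)$, which is right-continuous in $t$. Define
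\[
c(Z)=\inf\Big\{t:\prod_k\widehat q_{J_k}(t)\ge1-\alpha\Big\}.
\]
Since $c(Z^g)=c(Z)$ for all $g\in\Gamma$,
\[
\Pr\{M^*(Z)>c(Z)\}=\E\Big[\frac1{|\Gamma|}\sum_{g\in\Gamma}1\{M^*(Z^g)>c(Z)\}\Big]\le\alpha.
\]
The true segmentation is one of the partitions in \eqref{permthresh}, so $\widehat t_\alpha\ge c(Z)$. Hence $\FWER\le\Pr\{M^*(Z)>\widehat t_\alpha\}\le\alpha$.

\textbf{Part (ii).} A random reordering of $Z_J$ makes the relative ranks of its scores uniform. Thus $\widehat q_J(t)=\Pr_U(M_J\le t)$, where $\Pr_U$ refers to iid uniform scores. For any partition $\mathcal J$, independence gives
\[
\prod_{J\in\mathcal J}\Pr_U(M_J\le t)=\Pr_U\Big(\max_{J\in\mathcal J}M_J\le t\Big)\ge\Pr_U(M_{(0,n]}\le t),
\]
with equality for the partition into one interval. The minimum in \eqref{permthresh} is therefore $\Pr_U(M_{(0,n]}\le t)$.

\textbf{Part (iii).} Reorder $Z_J$ at random, and let $I\subset J$. Given which observations land in $I$, their order is uniform, so $p_I\le\alpha/N$ with probability at most $\alpha/N$. If $J$ contains $N_J$ of the intervals in use, then $\widehat q_J(-\alpha/N)\ge1-\alpha N_J/N$. For every partition,
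\[
\prod_{J\in\mathcal J}\widehat q_J(-\alpha/N)\ge1-\frac{\alpha}{N}\sum_{J\in\mathcal J}N_J\ge1-\alpha.
\]
Hence $\widehat t_\alpha\le-\alpha/N$, and $p_I<\alpha/N$ implies $T_I>\widehat t_\alpha$. \qed

\end{document}
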